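\documentclass[a4paper,english]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Id}{\mathcal{I}d}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Weak bisimilarity is decidable\\ for probabilistic pushdown systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-8ex}
\paragraph{Abstract}
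We prove that Baier and Hermanns' weak bisimilarity is decidable for
fully-probabilistic pushdown automata, that is, for labelled recursive Markov
chains. No restriction is placed on unobservable moves: they may branch, push,
pop and diverge. For non-deterministic pushdown automata the corresponding
problem is highly undecidable. We work with coalgebras of type $\D(F+\Id)$
presented by first-order grammars, so the result also extends S\'enizergues'
theorem on bisimilarity from deterministic to arbitrary probabilistic silent
moves. The main step is a finite axiomatisation theorem: for each grammar, all
weak equivalences between finite closed terms follow from finitely many
equations by equational logic and uniqueness of solutions.

\section{Introduction}

S\'enizergues' solution of the equivalence problem for deterministic pushdown
automata \cite{sen01}, and its extension to bisimilarity \cite{sen05}, showed
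that recursive programs can be compared algorithmically. Both results require
silent moves to be \emph{deterministic}: when such a move is enabled, it has no
alternative. For non-deterministic systems this hypothesis cannot simply be
dropped. Weak bisimilarity of pushdown automata is undecidable \cite{srba02},
indeed $\Sigma^1_1$-complete \cite{js08}, and it remains undecidable with a
single counter \cite{mayr03}. Branching bisimilarity of pushdown automata is
undecidable too \cite{yin14}.

The coalgebraic theory of unobservable moves places these results in a wider
picture. Brengos, Miculan and Peressotti \cite{bmp15} define weak behavioural
equivalence for systems $S\to T(FS+S)$, where the monad $T$ describes branching
and the functor $F$ describes observations. The powerset monad gives Milner's
weak bisimilarity. The distribution monad $\D$ gives the equivalence of Baier
and Hermanns \cite{bh97}, which is the leading example not captured by the
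double arrow construction. This equivalence is decidable in polynomial time on
finite systems \cite{bh97}. For probabilistic pushdown automata
\cite{ekm06,ey09}, however, the available decidability results on bisimilarity
exclude silent moves \cite{bks08,fjkw18}.

In this paper we show that for probabilistic branching no hypothesis on silent
moves is needed.
\begin{itemize}
\item Weak bisimilarity of fully-probabilistic pushdown automata is decidable
(Theorem~\ref{thm:ppda}).
\item More generally, branching bisimilarity is decidable for first-order
grammars of type $\D(F+\Id)$, where observable moves may be non-deterministic
as well as probabilistic (Theorem~\ref{thm:main}).
\item For each such grammar the equivalence has a finite axiomatisation
(Theorem~\ref{thm:basis}).
\end{itemize}

The difficulty is that we cannot tell in advance which silent moves should be
ignored. A silent coin toss between $t$ and $u$ can be ignored exactly when $t$
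and $u$ are equivalent, which is the question we are trying to answer.
Moreover, a single move may be matched by silent runs that push and pop without
bound. The known decidability proofs rely on counting the steps needed to tell
two states apart, and here this number changes when a subterm is replaced by an
equivalent one.

We therefore split the problem in two. First we prove, without counting steps,
that a finite complete set of equations exists. Then we show how to certify
that such a set is sound. The certificate uses two chains of approximants: a
qualitative one, which has boundedly many classes near any given term, and a
quantitative one, for which equations have unique solutions.

\paragraph{Synopsis}
Section~\ref{sec:prelim} introduces systems, approximants and grammars.
Section~\ref{sec:eq} proves the finite axiomatisation theorem and
Section~\ref{sec:dec} derives the decision procedure. Section~\ref{sec:app}
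applies it to pushdown automata. Section~\ref{sec:concl} discusses related work
and open questions. Two longer proofs are in Appendix~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coalgebras with unobservable moves}

Let $\D$ be the functor of finitely supported rational probability
distributions and $\mathcal P_f$ the finite powerset functor. Observations are
described by a functor
\[
F ::= \Id \mid L \mid F\times F \mid F+F \mid \mathcal P_fF \mid \D F ,
\]
where $L$ is a constant. We use two properties of these functors. They preserve
injections. Finitely many states \emph{occur} in each $o\in FS$, and the states
occurring in $Fh(o)$ are their images under $h$.

A \emph{system} is a map $\alpha\colon S\to\D(FS+S)$. The elements of the
support of $\alpha(s)$ are the \emph{outcomes} of $s$. Those in $FS$ are
\emph{observable} and those in $S$ are \emph{silent}. The states occurring in
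an outcome of $s$ are its \emph{successors}, and a \emph{path} is a sequence of
successors. The \emph{run} from $s$ is the Markov chain that follows silent
outcomes and stops at the first observable one. All systems in this paper are
\emph{bounded}: each state has at most $b$ successors, for a fixed $b$, and the
probabilities of outcomes are bounded away from zero.

Let $Q$ be an equivalence on $S$. An outcome of $s$ is \emph{$Q$-inert} if it
is silent and lies in the class of $s$. The state $s$ is \emph{$Q$-quiet} if
all its outcomes are $Q$-inert. Otherwise it has an \emph{exit law}
\[
\mu_Q(s)\in\D\bigl(F(S/Q)+S/Q\bigr),
\]
obtained by conditioning $\alpha(s)$ on the non-inert outcomes and passing to
classes. We write $\lambda_Q(s)$ for the distribution of the exit law of the
first non-quiet state on the run from $s$, with the value $\infty$ if there is
no such state. In particular, $\lambda_Q(s)$ is the point mass at $\mu_Q(s)$
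when $s$ is not quiet.

\begin{definition}\label{def:bb}
An equivalence $Q$ is a \emph{branching bisimulation} if $\lambda_Q$ is
constant on each of its classes.
\end{definition}

In a branching bisimulation, a class either consists of quiet states or has a
single exit law $\mu$, shared by its non-quiet members. In the second case, by
boundedness, the run from any member almost surely produces a non-inert
outcome, and the first such outcome has law $\mu$. For fully-probabilistic
systems the resulting equivalence is weak bisimilarity
(Proposition~\ref{prop:bh}).

\begin{lemma}\label{lem:inv}
If a branching bisimulation $Q$ is contained in an equivalence $R$, then
$\lambda_R$ is constant on each $Q$-class.
\end{lemma}
\begin{proof}
The $Q$-classes visited by a run form a Markov chain governed by the exit laws.
If a $Q$-class has no exit law, or its exit law is silent and stays in one
$R$-class with it, then all its members are $R$-quiet. In any other $Q$-class
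the run almost surely meets a state that is not $R$-quiet before leaving, and
the value of $\mu_R$ there is determined by the exit law of the class. Hence
$\lambda_R(s)$ is determined by the chain started at the $Q$-class of $s$.
\end{proof}

\subsection{Approximants}

Let $R_0=E_0=S\times S$, write $\lambda_k$ for $\lambda_{R_k}$, and put
\begin{align*}
R_{k+1}&=\{(s,t)\in R_k\mid \supp\lambda_k(s)=\supp\lambda_k(t)\},\\
E_{k+1}&=\{(s,t)\in E_k\mid \lambda_k(s)=\lambda_k(t)\}.
\end{align*}
Both lines use $\lambda_k$, which is computed from $R_k$. Clearly
$E_k\subseteq R_k$.

\begin{lemma}\label{lem:approx}\leavevmode
\begin{enumerate}[(a)]
\item There is a greatest branching bisimulation $\approx$, and
${\approx}=\bigcap_kR_k=\bigcap_kE_k$.
\item The members of an $R_{k+1}$-class and their successors meet at most $b+1$
classes of $R_k$.
\item If $\alpha(s)$, taken modulo $\approx$, is the exit law of a class $c$,
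then $s\in c$.
\item Coalgebra homomorphisms preserve and reflect $\approx$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:inv} and induction, each branching bisimulation is
contained in every $E_k$. It remains to show that $R=\bigcap_kR_k$ is one. Let
$s\mathrel Rt$, where $t$ is not $R$-quiet. For large $k$ the state $t$ is not
$R_k$-quiet, so $\lambda_k(s)$ is the point mass at $\mu_{R_k}(t)$. Thus the run
from $s$ almost surely meets a state that is not $R$-quiet. The first such
state $s'$ is $R$-equivalent to $t$, so $\mu_{R_k}(s')=\mu_{R_k}(t)$ for large
$k$. For large $k$, $R_k$ and $R$ agree on $s'$, $t$ and their successors.
Hence $\mu_R(s')=\mu_R(t)$.

(b) All members that are not $R_k$-quiet have the same exit law. Each successor
lies in the $R_k$-class of the members or in a class occurring in that law.

(c) Take a non-quiet $t\in c$ and assume $s\mathrel{R_k}t$. If $t$ is not
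$R_k$-quiet, then neither is $s$, and their exit laws agree. Otherwise
$\lambda_k(s)$ and $\lambda_k(t)$ both equal the average of $\lambda_k$ under
the exit law of $c$. So $s\mathrel{R_{k+1}}t$.

(d) By induction, $R_k$ on the domain is the inverse image of $R_k$ on the
codomain, since runs, quiet states and exit laws correspond.
\end{proof}

Unless another relation is named, ``class'', ``quiet'' and ``inert'' refer to
$\approx$, and $[s]$ is the class of $s$. A state is \emph{divergent} if its run
cannot produce an observable outcome. Divergent states are equivalent to each
other, and $R_1$ separates them from the rest. Theirs is the only class without
an exit law.

We write $c\to c'$ if $c'$ occurs in the exit law of $c$. Every step of a path
stays in its class or follows such an edge. Conversely, if $c\to c'$, each
member of $c$ has a path that stays in $c$ and then steps into $c'$. For a set
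$\N$ of states, $K_j(\N)$ is the set of classes reachable by at most $j$ edges
from the class of a member of $\N$. Thus $|K_j(\N)|\le|\N|(b+1)^j$. We use the
same notation for a single state or class.

\subsection{First-order grammars}

Fix a finite ranked alphabet $\Sigma$ of \emph{nonterminals} and an infinite set
of variables. A \emph{symbol} is a nonterminal or a variable; variables have
arity zero. A \emph{term} is a possibly infinite tree of symbols with finitely
many distinct subterms, given by a finite graph. Let $\TT$ be the set of terms
and $\sub(t)$ the set of subterms of $t$. Substitutions are written on the
right.

For $\X\subseteq\TT$, let $T(\X)$ be the set of terms built from leaves in $\X$
by finitely many applications of nonterminals. Let $T_h(\X)$ consist of those
of height at most $h$ above the leaves. The \emph{pieces} of such a term are
its subterms down to, and including, the leaves.

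\begin{definition}
A \emph{first-order grammar} of type $\D(F+\Id)$ assigns to each nonterminal $A$
of arity $m$ a rule in $\D(FT+T)$, where $T=T(\{x_1,\dots,x_m\})$.
\end{definition}

A grammar makes $\TT$ a bounded system: $\alpha(A(\vec t\,))$ is the rule of $A$
with $\vec t$ substituted for $\vec x$. A variable $x$ has a single observable
outcome of its own, also written $x$, in which no state occurs. Formally, we
add a constant summand to $F$. If $\N$ is closed under subterms, then $T(\N)$ is
closed under subterms and successors.

\begin{example}\label{ex:coin}
Let $A(x)$ move silently to $A(A(x))$ with probability $p$, and to $x$
otherwise. Then $A(x)\approx x$ if and only if $p\le\frac12$. Indeed, a term is
equivalent to $x$ exactly when its run reaches $x$ almost surely: these terms
form a class of a branching bisimulation, and $R_1$ separates them from the
rest. Likewise, if $C(x,y)$ moves silently to $x$ and $y$ with probability
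$\frac12$ each, then $C(x,x)\approx x$ and $C(x,y)\approx C(y,x)$.
\end{example}

\paragraph{Normal form}
We make two effective changes to the grammar. Both are harmless by
Lemma~\ref{lem:approx}(d). First, we erase each argument position $i$ of $A$
such that there is no path from $A(\vec x)$ to $x_i$.

Second, we add a nullary nonterminal $\bot$ with a silent loop, and some
\emph{flat} nonterminals. For each $A$ and each proper subset $I$ of its
outcomes that contains only silent ones, we add $A_I$. Its rule is that of $A$
conditioned on the complement of $I$, with each term occurring in it replaced
by a variable of its own. Repeating this construction gives nothing new, up to
the order of arguments.

By Lemma~\ref{lem:approx}(c), each class $c$ now contains a term $f(\vec t\,)$
such that the classes $[t_i]$ are exactly the successors of $c$, and one of the
following holds: $f=\bot$; $f$ is a variable; or $f$ is flat and $f(\vec t\,)$
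has no inert outcome. We call such a term \emph{unfolded}.

Let $n\ge1$ bound the arities. Let $d\ge 1$ be such that every subterm of every
successor of $A(\vec x)$ is reachable from $A(\vec x)$ in at most $d$ steps, for
all $A$. In particular, the children of any term are reachable from it in at
most $d$ steps. Put
\[
r=4d,\qquad \eta_j=(b+1)^{j+d}.
\]

A path \emph{in the cone of} $v=A(\vec v)$ is the instance of a path starting at
$A(\vec x)$. Every path from $t$ splits into paths in the cones of a chain of
subterms of $t$, each a child of the previous one. We shall often use the
following observation. A path in the cone of $v$ ends in a term over the
children of $v$, and each piece of that term is reachable in at most $d$ steps
from $v$ or from the source of some step of the path.

\section{An equational perspective on weak equivalence}\label{sec:eq}

In this section we prove that $\approx$ is finitely axiomatisable. An equation
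is \emph{true} if its sides are related by $\approx$. It \emph{holds under}
$\sigma$ if its $\sigma$-instance is true. Nothing in this section needs to be
effective.

\subsection{Unique solutions}

Let $R$ be an equivalence on $\TT$, let $\sigma$ be a substitution, and put
$Q=\sigma^{-1}R=\{(t,u)\mid t\sigma\mathrel Ru\sigma\}$. A non-variable term $t$
is $Q$-quiet exactly when $t\sigma$ is $R$-quiet, and exit laws correspond under
the injection $\TT/Q\to\TT/R$. Stopping the run from $t$ at its first non-quiet
term gives
\begin{equation}\label{eq:sub}\tag{S}
\lambda_R(t\sigma)=\beta+\sum_x a_x\,\lambda_R(x\sigma).
\end{equation}
Here $a_x$ is the weight that $\lambda_Q(t)$ gives to the exit law of the
variable $x$, and $\beta$ is the image of the rest of $\lambda_Q(t)$. Three
remarks will be used.
\begin{itemize}
\item For fixed $t$, both $\beta$ and the $a_x$ depend only on the $R$-classes
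of the terms $u\sigma$ with $u$ reachable from $t$.
\item The number $a_x$ is at most the probability that the run from $t$ reaches
$x$.
\item If $a_x>0$ then $x\sigma\mathrel Rt\sigma$.
\end{itemize}

Consider a finite system of equations $(y=H_y)_{y\in Y}$. Let $p(y,y')$ be the
probability that the run from $H_y$ reaches $y'$. The system is \emph{proper} if
there is no non-empty $Y'\subseteq Y$ with $\sum_{y'\in Y'}p(y,y')=1$ for all
$y\in Y'$. Equivalently, $p^m\to0$. A proper system has no cycle of equations
between unknowns. It therefore has a \emph{syntactic solution} $\theta$, with
$y\theta=H_y\theta$ and no unknown occurring in $y\theta$.

\begin{definition}
An equivalence $\equiv$ on $\TT$ is \emph{closed} if it is compatible with the
nonterminals, is preserved by substitutions, and satisfies the following rule.
\begin{quote}
\emph{(U)} Let $(y=H_y)_{y\in Y}$ be proper and let $\rho,\rho'$ agree outside
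$Y$. If $y\rho\equiv H_y\rho$ and $y\rho'\equiv H_y\rho'$ for all $y\in Y$, then
$y\rho\equiv y\rho'$ for all $y\in Y$.
\end{quote}
We write $\equiv_B$ for the least closed equivalence containing a set $B$ of
equations.
\end{definition}

\begin{lemma}\label{lem:closed}
Each of $R_k$, $E_k$ and $\approx$ relates $t\sigma$ to $t\sigma'$ whenever it
relates $\sigma$ to $\sigma'$ pointwise. The relations
$E_k^*=\bigcap_\sigma\sigma^{-1}E_k$ and $\approx$ are closed.
\end{lemma}
\begin{proof}
The first claim follows by induction on $k$: the hypothesis for $R_k$ makes the
coefficients in \eqref{eq:sub} the same for $\sigma$ and $\sigma'$.

Next, $E_k$ satisfies (U), again by induction. Let $\rho,\rho'$ be solutions
modulo $E_{k+1}$. They are related by $E_k$, hence by $R_k$. By \eqref{eq:sub},
the differences $\Delta_y=\lambda_k(y\rho)-\lambda_k(y\rho')$ satisfy
$\Delta=a\Delta$ for a matrix $a$ with $0\le a\le p$. So $\Delta=0$. It follows
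that $E_k^*$ is closed.

Finally, suppose ${\approx}\subseteq E_k^*$ and $t\approx u$. For any $\sigma$,
Lemma~\ref{lem:inv} applies to $Q=\sigma^{-1}R_k$ and gives
$\lambda_Q(t)=\lambda_Q(u)$. By \eqref{eq:sub},
$\lambda_k(t\sigma)=\lambda_k(u\sigma)$. Hence ${\approx}=\bigcap_kE_k^*$, which
is closed.
\end{proof}

In particular, symbols act on classes. We call an identity
$c=f(c_1,\dots,c_m)$ between classes a \emph{cell}. In a cell,
$c_i\in K_d(c)$.

\begin{lemma}\label{lem:proper}
Suppose that all equations of $(y=H_y)_{y\in Y}$ hold under $\rho$. Call an
equation \emph{unfolded} if $H_y$ is not an unknown and $H_y\rho$ is unfolded.
If the system becomes proper after deleting some unfolded equations, then it is
proper.
\end{lemma}
\begin{proof}
Otherwise take a minimal violating set $Y'$. It is strongly connected under $p$
and contains some $y_0$ whose equation is unfolded. Let $U$ be the set of terms
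reachable from the $H_y$ with $y\in Y'$. Each member of $U$ is in $Y'$, or has
only silent outcomes and can reach $Y'$. In particular the root of $H_{y_0}$ is
flat, so $H_{y_0}\rho$ is not quiet.

From any $G\in U$ we can reach $H_{y_0}$ by silent steps and by replacing
unknowns with their right-hand sides. Consider the first term on the way that
is not an unknown and whose $\rho$-instance is not quiet. That instance has class
$[G\rho]$. So each class $[G\rho]$ with $G\in U$ has an exit law, which is silent
and leads only to such classes. These classes are then divergent, but the
divergent class has no exit law.
\end{proof}

\subsection{Unification}

A false equation can become true under a substitution in only finitely many
ways. The proof is in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:elim}
Let $t\not\approx u$ and let $Z$ be a finite set of variables. There are finitely
many false equations $z=H$, with $z\in Z$ and $H$ a term in the variables of $t$
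and $u$, with the following property. If $t=u$ holds under a substitution on
$Z$, then so does one of them.
\end{lemma}

A \emph{pattern} on a finite set $Y$ is a substitution $\vartheta$ on $Y$ with a
set $Z\subseteq Y$ of \emph{free} variables, such that $z\vartheta=z$ for
$z\in Z$ and no variable of $Y\setminus Z$ occurs in $Y\vartheta$. The subterms
of $Y\vartheta$ are its \emph{nodes}; they form a finite set $N_\vartheta$.

\begin{lemma}\label{lem:horizon}
Assign to each pattern $\vartheta$ on $Y$ a finite set $\E(\vartheta)$ of
equations. There is a finite set $\Theta$ of patterns such that, for each
substitution $\sigma$ on $Y$, some $\vartheta\in\Theta$ satisfies:
\begin{enumerate}[(a)]
\item $\sigma\approx\vartheta\sigma$ pointwise;
\item each equation in $\E(\vartheta)$ that holds under $\sigma$ holds under
$\vartheta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a tree of patterns with the identity at the root. At $\vartheta$, apply
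Lemma~\ref{lem:elim} to the free variables of $\vartheta$ and to each false
$\vartheta$-instance of an equation in $\E(\vartheta)$. Each resulting equation
$z=H$ is proper, because $H\not\approx z$. If $\theta$ is its syntactic solution,
make $\vartheta\theta$ a child of $\vartheta$. A child has one free variable
fewer, so the tree is finite. Let $\Theta$ be its set of patterns.

The root satisfies (a). If $\vartheta$ satisfies (a) but not (b), then one of the
equations $z=H$ holds under $\sigma$. By (U), $\sigma\approx\theta\sigma$, so the
corresponding child satisfies (a).
\end{proof}

\subsection{Charts}

We first show that nearby classes have small representatives, although the
paths leading to them may be long.

\begin{lemma}\label{lem:rep}
Let $c\in K_j(t)$.
\begin{enumerate}[(a)]
\item For some set $\X$ of at most $n$ subterms of $t$, the class $c$ contains a
term of $T_{\eta_j}(\X)$ whose pieces have classes in $K_{j+d}(t)$.
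\item If $t\in T_h(\X)$, then $c\in K_j(\X)$ or $c$ meets $T_{h+\eta_j}(\X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift a sequence of at most $j$ edges to a path from $t$ into $c$. It ends at a
variable, or in the cone of a subterm $v$. In the second case its last term is
built over the children of $v$, and its pieces have classes in $K_{j+d}(t)$.
Whenever two pieces on a branch have the same class, replace the upper one by
the lower one. This reduces the height to at most $\eta_j$ and proves (a). For
(b), either the path passes through a leaf in $\X$, or $v$ is a piece of $t$
above the leaves.
\end{proof}

For the rest of this section, $\equiv$ is a closed equivalence contained in
$\approx$.

\begin{definition}
A \emph{chart} on a set $\K$ of classes is a choice of terms $s(c)\in c$ such
that $s(c)\equiv f(s(c_1),\dots,s(c_m))$ for every cell $c=f(c_1,\dots,c_m)$ in
$\K$. It \emph{fits} a term $t$ if $[t]\in\K$ and $s([t])\equiv t$. A finite
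subterm-closed set $\N$ is \emph{$j$-charted} if some chart on $K_j(\N)$ fits all
members of $\N$.
\end{definition}

If a chart fits the leaves of a term of $T(\X)$, and all its pieces have classes
in $\K$, then the chart fits the term.

To compare two charts we need equations that lie in both domains. The next
lemma finds them by describing the children of each term in the cones of the
other. A finite term with classes as leaves denotes a class.

\begin{lemma}\label{lem:zigzag}
Let $\N_0,\N_1,\X$ be finite sets of terms such that each child of a member of
$\N_i$ lies in $\N_i\cup\X$. Let $t_0\in\N_0$ and $t_1\in\N_1$ be equivalent. Then
there are a finite set $\Cc\ni[t_0]$ of classes and, for each $c\in\Cc$, a valid
unfolded equation
\[
c=f(G_1,\dots,G_m),\qquad G_i\in T\bigl(\Cc\cup K_r(\X)\bigr),
\]
such that $c$ and all pieces of the $G_i$ denote classes in
$K_r(\N_0)\cap K_r(\N_1)$.
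\end{lemma}
\begin{proof}
Treat $\N_0$ and $\N_1$ as disjoint. Say that $v\in\N_i$ \emph{meets}
$w\in\N_{1-i}$ if a path of length at most $d$ in the cone of $v$ ends in $[w]$.
Let $V$ be the least set that contains $t_0$, $t_1$ and every term met by one of
its members. Since $t_0$ and $t_1$ meet each other, each member of $V$ is met by
a member of $V$. Let $\Cc$ consist of the classes of the members of $V$ and of
their children.

Let $c\in\Cc$. There are $w\in V$ and a path $\pi$ of length at most $d$ in the
cone of $w$ that ends in $c$. Let $v\in V\cap\N_i$ meet $w$. Since $v$ is itself
met by a member of $\N_{1-i}$,
\[
c\in K_{3d}(v)\subseteq K_r(\N_0)\cap K_r(\N_1).
\]
It suffices to express each successor $c'$ of $c$ by a term over
$\Cc\cup K_r(\X)$ whose pieces lie in $K_{3d}(v)$.

Start with the path by which $v$ meets $w$. Extend it by lifting the classes of
$\pi$, and then the edge $c\to c'$. All its terms but the last have classes in
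$K_{2d}(v)$. Split it into cones, and let $v'$ be the subterm whose cone contains
the last step. Each subterm after $v$ in the chain from $v$ to $v'$ is entered no
earlier than the end of the initial path. Its class therefore occurs on $\pi$.

If one of these subterms lies in $\X$, then $c'\in K_{d+1}(\X)$, and we use $c'$
as a leaf. Otherwise $v'\in\N_i$, and either $v'=v$ or $w$ meets $v'$. So
$v'\in V$. The path ends in a term over the children of $v'$, whose pieces have
classes in $K_{3d}(v)$, and these children have classes in $\Cc$.
\end{proof}

\begin{corollary}\label{cor:compare}
If $t_0\approx t_1$ and both $\sub(t_0)$ and $\sub(t_1)$ are $r$-charted, then
$t_0\equiv t_1$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:zigzag} with $\X=\emptyset$. The resulting system is proper
by Lemma~\ref{lem:proper}, and both charts solve it. Now use (U).
\end{proof}

\subsection{A finite basis}

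We shall find finitely many equations that allow a chart to be extended to
terms built on top of at most $n$ charted terms. We apply
Lemma~\ref{lem:horizon} twice. The first pattern describes a neighbourhood of
these terms, and its size fixes the radius $M$ of the charts we need. The second
pattern describes the new terms and depends on $M$. To avoid a circularity, we
retain from it only equations that can be checked by Lemma~\ref{lem:zigzag}.

\paragraph{The first pattern}
Let $\X$ be a set of at most $n$ terms. Introduce fresh variables
\[
Y=\{y_c\mid c\in K_{r+d}(\X)\},\quad
Y_{\mathrm{in}}=\{y_c\mid c\in K_r(\X)\},\quad
X=\{y_c\mid c\in K_0(\X)\},
\]
and let $W$ be the set of variables whose classes lie in $K_{r+d}(\X)$. Up to
renaming there are finitely many \emph{frames} $(Y,Y_{\mathrm{in}},X,W)$. Closed
relations are invariant under renaming, so we fix one frame of each kind.

Let $\E_1(\vartheta)$ consist of all equations
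\[
y=v,\qquad y=x,\qquad y=A(y_1,\dots,y_m),
\]
with $y,y_i\in Y$, $v\in N_\vartheta$, $x\in W$ and $A\in\Sigma$. Let $\Theta_1$ be
given by Lemma~\ref{lem:horizon}. We keep only patterns that satisfy its
conclusion for some $\X$ with this frame and some $\sigma$ with $y_c\sigma\in c$.
Replacing divergent nodes by $\bot$ preserves that conclusion, so we assume that
$\bot$ is the only divergent node. Fix $M$ with
\[
M\ge 2r+2d,\qquad M\ge r+d+d\,|N_\vartheta|
\]
for all frames and all $\vartheta\in\Theta_1$, and put $h=1+\eta_M+\eta_r$.

\paragraph{Pure terms}
Fix $\vartheta\in\Theta_1$ with free variables $Z$. A substitution $\rho$ on $Z$
is \emph{faithful} if each equation of $\E_1(\vartheta)$ that holds under
$\vartheta\rho$ holds under $\vartheta$. Let $\rho$ be faithful.

The terms $y\vartheta$ are pairwise inequivalent. Since they are nodes, the
terms $y\vartheta\rho$ are pairwise inequivalent as well. Each cell in
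$K_{r+d}(\X)$ gives an equation of $\E_1(\vartheta)$, which holds under
$\vartheta$ and hence under $\vartheta\rho$. This includes the cells given by
unfolded terms. Consequently $K_{r+d}(X\vartheta\rho)$ is the set of classes of
$Y\vartheta\rho$, and $K_r(X\vartheta\rho)$ is the set of classes of
$Y_{\mathrm{in}}\vartheta\rho$. We call the latter classes \emph{inner}.

The members of $T(X\vartheta)$ are called \emph{pure}. A class is \emph{upper}
if it is not inner and contains $P\rho$ for some pure $P$. A path from $P\rho$
consists of instances of pure terms until it reaches a leaf. This has two
consequences for an upper class $c$.
\begin{itemize}
\item Every class in $K_r(c)$ is inner or upper.
\item A path that stays in $c$ cannot reach a leaf. So $c$ is not the class of a
variable, and there is a pure $P$ with a nonterminal root such that $P\rho\in c$
is unfolded.
\end{itemize}
Let $Z_\rho$ be the set of $z\in Z$ for which $[z\rho]$ is upper. For each of
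them choose such a term $P_z$ for the class $[z\rho]$. The system
$(z=P_z)_{z\in Z_\rho}$ is proper by Lemma~\ref{lem:proper}. Let $\theta_\rho$ be
its syntactic solution. By (U), $\theta_\rho\rho\approx\rho$.

Call $G\in T(N_\vartheta)$ \emph{admissible} if the $\rho$-instances of all its
pieces lie in inner or upper classes. Pure terms are admissible, and so are the
nodes in $Y_{\mathrm{in}}\vartheta$.

\begin{lemma}\label{lem:glue}
If $G,G'$ are admissible and $G\rho\approx G'\rho$, then
$G\theta_\rho\approx G'\theta_\rho$.
\end{lemma}
\begin{proof}
Write $\theta$ for $\theta_\rho$. Let $Q$ be the least equivalence compatible
with the nonterminals that contains $\approx$ and all pairs $(G\theta,G'\theta)$
as in the statement. Since $\theta\rho\approx\rho$, terms related by $Q$ have
equivalent $\rho$-instances. So, for admissible terms,
\begin{equation}\label{eq:q}
G\theta\mathrel QG'\theta\iff G\rho\approx G'\rho .
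\end{equation}
We show that $Q$ is a branching bisimulation. The pairs in $Q$ on which
$\lambda_Q$ agrees form an equivalence. It contains $\approx$ by
Lemma~\ref{lem:inv}, and it is compatible with the nonterminals by
\eqref{eq:sub}. So it suffices to prove that, for admissible $G$,
$\lambda_Q(G\theta)$ depends only on $c=[G\rho]$.

\emph{Suppose $c$ is upper.} If $G$ is a variable, it is some $z\in Z_\rho$, and
$G\theta=P_z\theta$. Otherwise $G=A(\vec G)$. Since all classes in $K_d(c)$ are
inner or upper, the $G_i$ and the successors of $G$ are admissible; this also
holds when $G$ is a node. By \eqref{eq:q}, $G\theta$ is $Q$-quiet exactly when
$G\rho$ is quiet. If it is not quiet, $\mu_Q(G\theta)$ is determined by the exit
law of $c$.

Thus the runs from $G\theta$ and $G\rho$ correspond until the run from $G$ meets
a variable $z$, or a term whose $\rho$-instance is not quiet. If $c$ is not
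divergent, this happens almost surely, and in the first case $P_z\theta$ is not
$Q$-quiet. Then $\lambda_Q(G\theta)$ is a point mass determined by $c$. If $c$ is
divergent, all terms met are quiet and $P_z=\bot$, so it is the point mass at
$\infty$.

\emph{Suppose $c$ is inner}, say $c=[y\vartheta\rho]$. We prove
$\lambda_Q(G\theta)=\lambda_Q(y\vartheta\theta)$ by induction on $G$. If $G$ is a
node, faithfulness gives $G\approx y\vartheta$, and Lemma~\ref{lem:inv} applies.
Let $G=A(\vec G)$. Each $G_i\rho$ is equivalent to $y_i\vartheta\rho$ for some
$y_i\in Y$. Faithfulness gives $y\vartheta\approx A(\vec y\,)\vartheta$. The nodes
$y_i\vartheta$ are admissible, so $G_i\theta\mathrel Qy_i\vartheta\theta$.

Hence \eqref{eq:sub} expresses $\lambda_Q(G\theta)$ and
$\lambda_Q(A(\vec y\,)\vartheta\theta)$ with the same coefficients. An argument
has a non-zero coefficient only if $[G_i\rho]=c$. In that case $y_i=y$, and the
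induction hypothesis applies.
\end{proof}

\paragraph{The second pattern}
For a faithful pattern $\rho$ on $Z$, let $h_\rho$ be the maximum of $h+2\eta_r$
and the heights of the $P_z$. Let $\E_2(\rho)$ consist of all equations between
members of $T_{h_\rho+\eta_r+1}(N_\vartheta)$. For other patterns let
$\E_2(\rho)$ be empty. Lemma~\ref{lem:horizon} gives a finite set
$\Theta_2(\vartheta)$.

Let $B_0$ consist of all \emph{true} $\theta_\rho$-instances of equations in
$\E_2(\rho)$, for all frames, all $\vartheta\in\Theta_1$ and all faithful
$\rho\in\Theta_2(\vartheta)$. This set is finite. From now on we assume that
$\equiv$ contains $B_0$.

\begin{lemma}\label{lem:extend}
If $\N$ is $M$-charted and $\X\subseteq\N$ has at most $n$ members, then
$\N\cup T_h(\X)$ is $r$-charted.
\end{lemma}
\begin{proof}
Let $s$ be the given chart and put $y_c\sigma=s(c)$. Choose $\vartheta\in\Theta_1$
for $\sigma$ by Lemma~\ref{lem:horizon}. Then choose $\rho\in\Theta_2(\vartheta)$
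for the restriction of $\sigma$ to $Z$. An equation that holds under
$\vartheta\rho$ holds under $\sigma$, so $\rho$ is faithful. Write
$\theta=\theta_\rho$. On $Z$ we have
$\theta\sigma\approx\theta\rho\sigma\approx\rho\sigma\approx\sigma$.

\emph{Step 1: a second chart.} Put $\Pi=T_{h_\rho}(\X)$. Replacing each leaf $t$
by $y_{[t]}\vartheta$ maps $T(\X)$ onto the pure terms, and applying $\sigma$
restores the class. For $c\in K_r(\Pi)$ we choose an admissible $G_c$ with
$G_c\sigma\in c$. If $c\in K_r(\X)$, take $G_c=y_c\vartheta$. Otherwise take a
pure term of height at most $h_\rho+\eta_r$, by Lemma~\ref{lem:rep}(b). Put
$s'(c)=G_c\theta\sigma$, which lies in $c$.

Let $c=A(c_1,\dots,c_m)$ be a cell in $K_r(\Pi)$. The equation
$G_c=A(G_{c_1},\dots,G_{c_m})$ belongs to $\E_2(\rho)$ and holds under $\sigma$.
It therefore holds under $\rho$, and so both sides are admissible. By
Lemma~\ref{lem:glue}, its $\theta$-instance belongs to $B_0$. If instead $c$ is
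the class of a variable $x$, then $c\in K_r(\X)$ and $y_c\vartheta\approx x$. So
$x$ is a node, and $G_c\theta=x$ belongs to $B_0$. Hence $s'$ is a chart on
$K_r(\Pi)$. The same argument, applied to $G_{[z\sigma]}=P_z$, gives
\begin{equation}\label{eq:z}
s'([z\sigma])\equiv P_z\theta\sigma=z\theta\sigma\qquad(z\in Z_\rho).
\end{equation}

\emph{Step 2: the charts agree.} Call a class \emph{shared} if it lies in
$K_{r+d}(\N)\setminus K_r(\X)$ and meets $\Pi$. For $z\in Z_\rho$ we have
$z\notin Y_{\mathrm{in}}$, so $[z\sigma]$ is shared.

A shared class contains some $t_1\in\Pi\setminus\X$. By Lemma~\ref{lem:rep}(a),
it also contains a term $t_0$ whose subterms have classes in $K_{r+2d}(\N)$.
Apply Lemma~\ref{lem:zigzag} to $\sub(t_0)$, $\Pi\setminus\X$ and $\X$. The
resulting equations lie in $K_M(\N)\cap K_r(\Pi)$, so both $s$ and $s'$ satisfy
them modulo $\equiv$. Do this for every shared class, and let $\Cc$ be the union
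of the sets obtained.

We form a system with one unknown for each class in $\Cc$ and one for each node
outside $Z\setminus Z_\rho$. The variables in $Z\setminus Z_\rho$ are parameters.
The equations are:
\begin{enumerate}[(i)]
\item for $c\in\Cc$, one of its equations from Lemma~\ref{lem:zigzag}, with each
leaf $c'\in K_r(\X)$ replaced by the node $y_{c'}\vartheta$;
\item $v=f(v_1,\dots,v_m)$, for each node $v\notin Z$ with root $f$ and children
$v_i$;
\item $z=[z\sigma]$, for $z\in Z_\rho$.
\end{enumerate}
This system has two solutions modulo $\equiv$:
\[
c\mapsto s(c),\quad v\mapsto s([v\sigma])
\qquad\text{and}\qquad
c\mapsto s'(c),\quad v\mapsto v\theta\sigma .
\]
The first satisfies (ii) because $[v\sigma]\in K_M(\N)$ for every node, by the
choice of $M$. It satisfies (iii) trivially. The second satisfies (ii) trivially
and (iii) by \eqref{eq:z}. Both give a parameter $z$ the value $z\sigma$.

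Equations (ii) and (iii) form a proper system. Indeed, a violating set would
consist of divergent nodes, and $\bot$ has no children. By
Lemma~\ref{lem:proper} the whole system is proper. By (U), $s(c)\equiv s'(c)$
whenever $c$ is shared or lies in $K_r(\X)$.

\emph{Step 3: gluing.} On $K_r(\N\cup T_h(\X))$, use $s$ for the classes in
$K_r(\N)$ and $s'$ for the others. The latter classes meet $T_{h+\eta_r}(\X)$.
Consider a cell $c=f(\vec c\,)$ in this domain.

If $c\in K_r(\N)$, each $c_i$ lies in $K_{r+d}(\N)$, and the chosen values agree
with $s$ by Step~2. Otherwise each $c_i$ lies in $K_r(\X)$ or meets
$T_{h+2\eta_r}(\X)\subseteq\Pi$, and the chosen values agree with $s'$. So we have
a chart. It fits $\N$, and therefore also $T_h(\X)$.
\end{proof}

\begin{proposition}\label{prop:complete}
If $\N$ is $M$-charted, then $\equiv$ and $\approx$ agree on $T(\N)$.
\end{proposition}
\begin{proof}
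We show that $\N\cup\{u\}$ is $M$-charted for each $u\in T_1(\N)$. By induction,
any two members of $T(\N)$ then lie in one $M$-charted set, which gives the
claim.

Let $\mathcal G$ be the union of the sets $T_h(\X)$ with $\X\subseteq\N$ and
$|\X|\le n$. By Lemma~\ref{lem:extend} and Corollary~\ref{cor:compare}, $\equiv$
and $\approx$ agree on $\mathcal G$. By Lemma~\ref{lem:rep}, each
$c\in K_M(\N\cup\{u\})$ contains a term $s(c)\in T_{1+\eta_M}(\X_c)$, for some
such set $\X_c$.

Consider a cell $c=f(\vec c\,)$, and the chart that Lemma~\ref{lem:extend}
provides for $\X_c$. It fits $s(c)$. It also fits some $g_i\in\mathcal G\cap c_i$
for each $i$. Indeed, either $c_i$ meets $T_h(\X_c)$, or $c_i\in K_d(\N)$. In the
second case Lemma~\ref{lem:rep}(a) gives $g_i$ with leaves in $\N$ and pieces in
$K_{2d}(\N)$. Hence
\[
s(c)\equiv f(g_1,\dots,g_m)\equiv f(s(c_1),\dots,s(c_m)).
\]
So $s$ is a chart. It fits $\N\cup\{u\}$, because this set is contained in
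$\mathcal G$.
\end{proof}

\begin{theorem}[Finite axiomatisation]\label{thm:basis}
Every finite set of terms is contained in a finite subterm-closed set $\N$ with
the following property. There is a finite set $B$ of true equations between
members of $T(\N)$ such that $\equiv_B$ and $\approx$ agree on $T(\N)$. In
particular, they agree on all finite closed terms.
\end{theorem}
\begin{proof}
Let $\N$ consist of the subterms of the given terms and of $B_0$. Choose
$s(c)\in c\cap T(\N)$ for each $c\in K_M(\N)$. Let $B$ consist of $B_0$ and the
finitely many equations stating that $s$ is a chart that fits $\N$. By
Lemma~\ref{lem:closed}, $\equiv_B$ is contained in $\approx$, so
Proposition~\ref{prop:complete} applies.
\end{proof}

\section{Deciding weak equivalence}\label{sec:dec}

It remains to recognise a sound set of equations. For strong bisimilarity one
checks that the two sides of each equation have the same moves modulo
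$\equiv_B$. This test is unsound here, even for plain equational reasoning. Take
$C$ from Example~\ref{ex:coin} and any closed terms $t,u$. From
$C(t,y)=C(u,y)$ and true equations we derive
\[
t=C(t,t)=C(u,t)=C(t,u)=C(u,u)=u .
\]
So $C(t,y)=C(u,y)$ passes the test. We shall instead test each equation against
all small finite quotients of the term algebra.

\subsection{Colourings}

Let $\N$ be finite and closed under subterms. A \emph{colouring} of $T(\N)$ is a
map $\kappa$ to a finite set such that $\kappa(A(\vec t\,))$ depends only on $A$
and the colours of $\vec t$. It is given by a finite table for each nonterminal,
together with colours for $\N$ that are consistent with the tables. We also write
$\kappa$ for its kernel.

We use one external fact. In a probabilistic pushdown automaton with rational
probabilities, consider the probabilities of emptying the stack in each control
state. They are obtained from the least non-negative solution of a computable
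system of polynomial equations \cite{ekm06,ey09}. Hence they are effectively
definable in the first-order theory of the reals, which is decidable
\cite{tarski}.

\begin{lemma}\label{lem:effective}\leavevmode
\begin{enumerate}[(a)]
\item Given a colouring $\kappa$ and $t,u\in\N$, it is decidable whether
$\lambda_\kappa(t)=\lambda_\kappa(u)$.
\item For finite $B$, the relation $\equiv_B$ is recursively enumerable.
\item The relation $\not\approx$ is recursively enumerable.
\end{enumerate}
All three statements hold uniformly in the grammar.
\end{lemma}
\begin{proof}
Whether $A(\vec t\,)$ is $\kappa$-quiet, and its exit law if it is not, depend
only on $A$ and the colours of $\vec t$. So a probabilistic pushdown automaton
can simulate the run. Its stack holds the pending right-hand sides of rules,
with the colours of their variables, above a member of $\N$. At the first
non-quiet term it empties its stack in a control state that names the exit law.
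Thus the finitely many weights of $\lambda_\kappa(t)$ are effectively definable
reals. So are the coefficients in \eqref{eq:sub} for $A(\vec x)$ with given
argument colours.

This proves (a). With a single colour it shows that properness is decidable,
which gives (b). For (c), suppose $R_k$ is given on $T(\N)$ by a colouring. By
\eqref{eq:sub}, we can compute $\supp\lambda_k(A(\vec t\,))$ from the colours of
the $t_i$ and the sets $\supp\lambda_k(t_i)$. So we can compute a colouring for
$R_{k+1}$. Now use Lemma~\ref{lem:approx}(a).
\end{proof}

Let $e$ be an equation $t=u$, let $\N_e=\sub(t)\cup\sub(u)$, and let $Q$ be an
equivalence on $T(\N_e)$. Let $\Omega_Q(e)$ be the least set that contains $t$,
$u$ and the successors of its own $Q$-quiet members. Let $\Omega^+_Q(e)$ consist
of all subterms of members of $\Omega_Q(e)$ and of their successors. These sets
may be infinite. The following is immediate from the definitions.
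\begin{quote}
(L) If $Q'$ agrees with $Q$ on $\Omega^+_Q(e)$, then
$\Omega^+_{Q'}(e)=\Omega^+_Q(e)$. Moreover, $\lambda_Q(t)=\lambda_Q(u)$ if and
only if $\lambda_{Q'}(t)=\lambda_{Q'}(u)$.
\end{quote}

The next lemma is the reason for comparing only supports in $R_k$.

\begin{lemma}\label{lem:bounded}
From $e$ one can compute a number $m_e$ such that, for all $k$ and $\sigma$, the
set $\Omega^+_Q(e)$ meets at most $m_e$ classes of $Q=\sigma^{-1}R_k$.
\end{lemma}
\begin{proof}
Write $\Omega$ and $\Omega^+$ for the two sets. The set $\Omega\sigma$ meets at
most two $R_k$-classes. Each member of $\Omega^+$ lies in $\N_e$ or is reachable
from $\Omega$ in at most $d$ steps. By Lemma~\ref{lem:approx}(b),
$\Omega^+\sigma$ meets at most $|\N_e|+2(b+1)^d$ classes of $R_{\max(k-d,0)}$.

We now climb back to level $k$. Suppose $\Omega^+\sigma$ meets at most $m$ classes
of $R_j$, and let $w\in\Omega^+$. Apply \eqref{eq:sub} to the root of $w$, then to
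its children, and so on down to $\N_e$. All these terms lie in $\Omega^+$. We find
that $\supp\lambda_j(w\sigma)$ is a union of sets of two kinds:
\begin{itemize}
\item $\supp\lambda_j(v\sigma)$, with $v\in\N_e$;
\item $\supp\beta$, for a nonterminal and a tuple of those $m$ classes.
\end{itemize}
So $\Omega^+\sigma$ meets at most $m\cdot2^{|\N_e|+|\Sigma|m^n}$ classes of
$R_{j+1}$. Iterating this bound $d$ times gives $m_e$.
\end{proof}

\subsection{Certificates}

\begin{definition}
A finite set $B$ of equations is a \emph{certificate} if the following holds for
each equation $e=(t=u)$ in $B$ and each colouring
$\kappa\colon T(\N_e)\to\{0,\dots,m_e\}$. Either
$\lambda_\kappa(t)=\lambda_\kappa(u)$, or there are $v,w\in\Omega^+_\kappa(e)$ with
$v\equiv_Bw$ and $\kappa(v)\ne\kappa(w)$.
\end{definition}

There are finitely many colourings to inspect, and the sets $\Omega^+_\kappa(e)$
can be enumerated. By Lemma~\ref{lem:effective}, certificates are recursively
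enumerable.

\begin{proposition}\label{prop:sound}
All equations in a certificate are true.
\end{proposition}
\begin{proof}
We prove $B\subseteq E_k^*$ by induction on $k$; the case $k=0$ is trivial. Assume
it for $k$. By Lemma~\ref{lem:closed}, $\equiv_B$ is contained in $E_k^*$. Take
$e=(t=u)$ in $B$ and a substitution $\sigma$, and put $Q=\sigma^{-1}R_k$. Then $Q$
contains $\equiv_B$ and is compatible with the nonterminals.

We define a colouring $\kappa$. Its colours are the $Q$-classes that meet
$\Omega^+_Q(e)$, and one extra colour. By Lemma~\ref{lem:bounded} there are at
most $m_e+1$ of them. A member of $\N_e$ is coloured by its class. A nonterminal
acts as it does on $Q$-classes when its arguments and result are among these
classes, and returns the extra colour otherwise.

Since $\Omega^+_Q(e)$ is closed under subterms, $\kappa$ agrees with $Q$ on it. By
(L), the second alternative in the definition of certificate is impossible. So
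$\lambda_\kappa(t)=\lambda_\kappa(u)$, and (L) gives $\lambda_Q(t)=\lambda_Q(u)$. By
\eqref{eq:sub}, $\lambda_k(t\sigma)=\lambda_k(u\sigma)$. Hence
$B\subseteq E_{k+1}^*$.
\end{proof}

\begin{proposition}\label{prop:cert}
The set $B$ of Theorem~\ref{thm:basis} is a certificate.
\end{proposition}
\begin{proof}
Suppose the second alternative fails for $e=(t=u)$ and $\kappa$. Since
$T(\N_e)\subseteq T(\N)$, equivalent members of $\Omega^+_\kappa(e)$ have the same
colour. Let $Q$ be the equivalence generated by $\approx$ and the restriction of
$\kappa$ to $\Omega^+_\kappa(e)$. Then $Q$ agrees with $\kappa$ on that set. Since
$t\approx u$, Lemma~\ref{lem:inv} gives $\lambda_Q(t)=\lambda_Q(u)$. By (L),
$\lambda_\kappa(t)=\lambda_\kappa(u)$.
\end{proof}

\begin{theorem}\label{thm:main}
Given a first-order grammar of type $\D(F+\Id)$ and two terms $t,u$, it is
decidable whether $t\approx u$.
\end{theorem}
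\begin{proof}
We have $t\approx u$ if and only if $t\equiv_Bu$ for some certificate $B$. One
direction is Theorem~\ref{thm:basis} with Proposition~\ref{prop:cert}. The other
is Proposition~\ref{prop:sound} with Lemma~\ref{lem:closed}. So $\approx$ is
recursively enumerable, and so is its complement by
Lemma~\ref{lem:effective}(c).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Fully-probabilistic systems}

For $F=L\times\Id$ we obtain the fully-probabilistic systems with labels in
$L+\{\tau\}$. For a set $C$ of states, let $P(s,\tau^*,C)$ be the probability of
reaching $C$ from $s$ by silent moves. Let $P(s,\tau^*a\tau^*,C)$ be the
probability of reaching it by a sequence of moves labelled in $\tau^*a\tau^*$.

An equivalence is a \emph{weak bisimulation} \cite{bh97} if related states agree
on these probabilities, for all its classes $C$ and all $a\in L$. These
relations are the weak behavioural equivalences of \cite[\S4.4]{bmp15}. A
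deadlocked state is given a silent loop, which changes none of these
probabilities.

Baier and Hermanns proved that weak and branching bisimilarity coincide on finite
systems. We need this for infinite ones, and give a proof in
Appendix~\ref{sec:proofs}.

\begin{proposition}\label{prop:bh}
On a bounded fully-probabilistic system, $\approx$ is the greatest weak
bisimulation.
\end{proposition}

\subsection{Probabilistic pushdown automata}

A \emph{fully-probabilistic pushdown automaton} has control states
$q_1,\dots,q_m$ and a finite stack alphabet. To each control state $q$ and top
symbol $X$ it assigns a finitely supported rational distribution on triples
$(a,q',\gamma)$. Here $a\in L+\{\tau\}$ is the label, $q'$ is the next control
state, and the word $\gamma$ replaces $X$. Configurations with empty stack are
deadlocked. This is the labelled form of the model of \cite{ekm06}, which is
equivalent to recursive Markov chains \cite{ey09}.

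\begin{theorem}\label{thm:ppda}
Weak bisimilarity of configurations of fully-probabilistic pushdown automata is
decidable.
\end{theorem}
\begin{proof}
We use the standard translation into terms. Take an $m$-ary nonterminal $A_{qX}$
for each $q$ and $X$, and put
\[
\langle q_i,\varepsilon\rangle=x_i,\qquad
\langle q,X\gamma\rangle=
A_{qX}\bigl(\langle q_1,\gamma\rangle,\dots,\langle q_m,\gamma\rangle\bigr).
\]
The rule of $A_{qX}$ is the distribution of $qX$, with each $(a,q',\gamma)$
replaced by an $a$-move to $\langle q',\gamma\rangle$. Map a configuration
$q\gamma$ to $\langle q,\gamma\rangle$ with $\bot$ substituted for all variables.
This is a homomorphism of bounded systems. We conclude by
Lemma~\ref{lem:approx}(d), Proposition~\ref{prop:bh} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Non-deterministic observations}

Take $F=\mathcal P_f(L\times\Id)$. If each rule is a point mass at an observable
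outcome, then $\approx$ is strong bisimilarity of ordinary first-order grammars.
Theorem~\ref{thm:main} then specialises to S\'enizergues' theorem, in the form
given by Jan\v car \cite{sen05,jan14}. For $F=\mathcal P_f(L\times\D)$ the same
restriction recovers the decidability of strong bisimilarity for pushdown
automata with both kinds of branching \cite{fjkw18}.

Theorem~\ref{thm:main} shows that branching bisimilarity stays decidable in both
cases when arbitrary probabilistic silent moves are added. What the type
$\D(F+\Id)$ excludes is a silent move among \emph{non-deterministic}
alternatives. Allowing such moves without restriction makes the problem
undecidable \cite{yin14}.

\section{Conclusions and future work}\label{sec:concl}

We have shown that weak bisimilarity is decidable for probabilistic pushdown
automata with unrestricted silent moves, and that it is finitely axiomatisable
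for each automaton. The two basic instances of the framework of \cite{bmp15} thus
behave very differently in the presence of recursion: the powerset instance is
$\Sigma^1_1$-complete, while the probabilistic one is decidable. Two features of
probabilistic choice drive the proof. A class has a single exit law, so the
quotient has bounded out-degree. Also, a recursive equation has a unique solution
unless it returns silently to its unknown with probability one.

\paragraph{Related work}
Coalgebraic accounts of the equivalence of Baier and Hermanns are given in
\cite{svw09,gp14,bmp15}. Refining a partition by conditional exit distributions,
as our approximants do, is the idea behind the finite-state algorithm of
\cite{bh97}.

The closest decidability results for probabilistic systems are those of
Br\'azdil, Ku\v cera and Stra\v zovsk\'y \cite{bks08}, and of Forejt, Jan\v car,
Kiefer and Worrell \cite{fjkw18}. Both concern strong bisimilarity. For
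non-deterministic systems, Fu and Yin \cite{fy14} give decidability results for
branching bisimilarity when silent moves never push, or never pop and the
automaton is normed. They also show that the problem with pushing silent moves is
$\Sigma^1_1$-complete in general.

Several ideas come from the proofs of S\'enizergues \cite{sen01,sen05}, Stirling
\cite{sti01} and Jan\v car \cite{jan14}, although we do not use their theorems.
Regular terms, and the elimination of a variable by solving $z=H$, follow
\cite{jan14}. Lemma~\ref{lem:zigzag} is related to their balancing step, which
replaces the arguments of one term by descendants of the other. S\'enizergues
also obtains decidability from complete formal systems. Finite self-certifying
bases go back to Caucal \cite{cau90} and to Christensen, H\"uttel and Stirling
\cite{chs95}. Rule (U) is Milner's unique fixed point rule \cite{mil84}, with a
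probabilistic side condition in the spirit of Stark and Smolka \cite{ss00}. To
our knowledge, the chart argument for Theorem~\ref{thm:basis} and the certificates
of Section~\ref{sec:dec} are new.

\paragraph{Final remarks and open questions}
Our algorithm consists of two semi-decision procedures, and we prove no complexity
bound. The problem in Theorem~\ref{thm:main} contains bisimilarity of ordinary
first-order grammars, which is Ackermann-complete \cite{js19}. We do not know
whether that upper bound survives probabilistic silent moves, or whether the
fully-probabilistic case is easier. It would also be interesting to determine the
semirings for which the weighted weak equivalence of \cite{gp14,bmp15} is
decidable on pushdown systems.

\appendix
\section{Longer proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
We work in the countable subsystem of terms in the variables of $t$ and $u$, and
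may assume that $Z$ consists of such variables. Enumerate the false equations
$z=H$ with $z\in Z$. If the lemma fails, then for each $m$ there is a substitution
$\sigma_m$ on $Z$ under which $t=u$ holds and the first $m$ of these equations do
not.

Pass to a subsequence along which the relations $\sigma_m^{-1}({\approx})$
converge on every pair of terms. The limit $Q$ is an equivalence compatible with
the nonterminals. It contains $\approx$ and $(t,u)$, and the $Q$-class of each
$z\in Z$ is $[z]$. We show that $Q$ is a branching bisimulation, which contradicts
$t\not\approx u$.

On the classes $[z]$, $\lambda_Q$ is constant by Lemma~\ref{lem:inv}. It is also
constant on $Q$-classes whose members are all $Q$-quiet. Let $C$ be any other
$Q$-class, and let $G_0\in C$ not be $Q$-quiet. Suppose $G\in C$ is not $Q$-quiet
either. For large $m$, the relation $\sigma_m^{-1}({\approx})$ agrees with $Q$ on
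$G$, $G_0$ and their successors. Then $G\sigma_m$ and $G_0\sigma_m$ are equivalent
and not quiet, so they have the same exit law. Hence $\mu_Q(G)=\mu_Q(G_0)$. In
particular, the successors of any $Q$-class meet finitely many $Q$-classes.

It remains to show that $\lambda_Q(G)(\infty)=0$ for each $G\in C$. Let
$\Omega\subseteq C$ be the least set containing $G$ and the successors of its own
$Q$-quiet members. A subterm of a member of $\Omega$ is a subterm of $G$, or is
reachable from $C$ in at most $d$ steps. So these subterms meet finitely many
$Q$-classes. Choose a representative of each.

Consider the pairs in $Q$ that relate a representative either to a subterm of $G$
or to a nonterminal applied to representatives. There are finitely many, so all of
them hold under $\sigma_m$ for large $m$. Since $\Omega\subseteq T(\sub(G))$,
structural induction then shows that all members of $\Omega\sigma_m$ are
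equivalent. Thus every $Q$-quiet member of $\Omega$ has a quiet
$\sigma_m$-instance, and
\[
\lambda_Q(G)(\infty)\le\lambda_\approx(G\sigma_m)(\infty).
\]
For large $m$ the right-hand side is zero, because $G\sigma_m$ is equivalent to
the non-quiet term $G_0\sigma_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bh}]
The non-inert moves form a labelled Markov chain on the $\approx$-classes. This
chain determines all the probabilities in the definition of weak bisimulation, so
$\approx$ is one.

Conversely, let $R$ be a weak bisimulation. For $R$-classes $C,D$ and any
$s\in D$, put
\[
H(D,C)=P(s,\tau^*,C),\qquad g_{a,C}(D)=P(s,\tau^*a\tau^*,C).
\]
A state is divergent exactly when all the $g_{a,C}$ vanish on its class. Let $Q$
be obtained from $R$ by merging the divergent classes. We show that $Q$ is a
branching bisimulation.

Call $C$ and $D$ \emph{twins} if $H(C,D)=H(D,C)=1$. The Markov property gives
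$H(D,C')\ge H(D,C)H(C,C')$. So twinhood is an equivalence, and twins have the same
row in $H$. Distinct twins are divergent, since the run almost surely alternates
between them for ever.

\emph{Claim: $H$ is invertible on each finite set $\mathcal S$ of classes without
distinct twins.} Choose a state in each $D\in\mathcal S$. Let $p(D,D')$ be the
probability that its run visits a class of $\mathcal S\setminus\{D\}$ and that the
first such class is $D'$. Then
\[
H(D,C)=\sum_{D'\in\mathcal S}p(D,D')H(D',C)\qquad(C,D\in\mathcal S,\ C\ne D),
\]
so $(I-p)H$ is diagonal. Suppose $p$ were stochastic on some irreducible subset.
That subset would have at least two members. These equations and $H(C,C)=1$ would
force $H=1$ on it, producing twins. So $I-p$ is invertible. No column of $H$ is
zero, hence no diagonal entry of $(I-p)H$ is zero. This proves the claim.

Let $\nu$ be a finitely supported signed measure on $R$-classes, and suppose
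$\sum_D\nu(D)H(D,C)=0$ for all $C\in\supp\nu$. By the claim, $\nu$ has total mass
zero on each twin class. It therefore vanishes modulo $Q$.

Now let $C_0$ be a non-divergent $R$-class. It is also a $Q$-class. Let $\mu$ be
the $R$-exit law of any of its non-quiet members. Analysing the first move gives
\begin{align*}
H(C_0,C)&=\sum_D\mu(\tau,D)H(D,C)\qquad(C\ne C_0),\\
g_{a,C}(C_0)&=\sum_D\mu(\tau,D)g_{a,C}(D)+\sum_D\mu(a,D)H(D,C).
\end{align*}
Apply the preceding paragraph to the difference of two such exit laws. Since
$\mu(\tau,C_0)=0$, the first line determines $\mu(\tau,\cdot)$ modulo $Q$. As
$g_{a,C}$ vanishes on divergent classes, this determines the first sum in the
second line. That line then determines $\mu(a,\cdot)$ modulo $Q$. So all non-quiet
members of $C_0$ have the same $Q$-exit law.

Finally, choose $a$ and $C$ with $g_{a,C}(C_0)=\gamma>0$. Let $q_m$ be the
probability that the first $m$ moves from a given $s\in C_0$ are $Q$-inert. With
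probability $q_m\gamma$, these moves are inert and are followed by a sequence in
$\tau^*a\tau^*$ that reaches $C$. In that event the first observable move occurs at
a finite time later than $m$. Hence $q_m\gamma\to0$, and so
$\lambda_Q(s)(\infty)=0$. Thus $R\subseteq Q\subseteq{\approx}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{bh97} C.~Baier and H.~Hermanns. Weak bisimulation for fully
probabilistic processes. In \emph{Proc.\ CAV}, 1997.
\bibitem{bks08} T.~Br\'azdil, A.~Ku\v cera and O.~Stra\v zovsk\'y. Deciding
probabilistic bisimilarity over infinite-state probabilistic systems.
\emph{Acta Informatica} 45, 2008.
\bibitem{bmp15} T.~Brengos, M.~Miculan and M.~Peressotti. Behavioural
equivalences for coalgebras with unobservable moves. \emph{J.\ Log.\ Algebr.\
Methods Program.} 84, 2015. arXiv:1411.0090.
\bibitem{cau90} D.~Caucal. Graphes canoniques de graphes alg\'ebriques.
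\emph{RAIRO Inform.\ Th\'eor.\ Appl.} 24, 1990.
\bibitem{chs95} S.~Christensen, H.~H\"uttel and C.~Stirling. Bisimulation
equivalence is decidable for all context-free processes. \emph{Inform.\ Comput.}
121, 1995.
\bibitem{ekm06} J.~Esparza, A.~Ku\v cera and R.~Mayr. Model checking
probabilistic pushdown automata. \emph{Log.\ Methods Comput.\ Sci.} 2(1), 2006.
\bibitem{ey09} K.~Etessami and M.~Yannakakis. Recursive Markov chains, stochastic
grammars, and monotone systems of nonlinear equations. \emph{J.\ ACM} 56(1), 2009.
\bibitem{fjkw18} V.~Forejt, P.~Jan\v car, S.~Kiefer and J.~Worrell. Game
characterization of probabilistic bisimilarity, and applications to pushdown
automata. \emph{Log.\ Methods Comput.\ Sci.} 14(4), 2018.
\bibitem{fy14} Y.~Fu and Q.~Yin. Dividing line between decidable PDA's and
undecidable ones. arXiv:1404.7015, 2014.
\bibitem{gp14} S.~Goncharov and D.~Pattinson. Coalgebraic weak bisimulation from
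recursive equations over monads. In \emph{Proc.\ ICALP}, 2014.
\bibitem{jan14} P.~Jan\v car. Bisimulation equivalence of first-order grammars.
In \emph{Proc.\ ICALP}, 2014.
\bibitem{js19} P.~Jan\v car and S.~Schmitz. Bisimulation equivalence of
first-order grammars is ACKERMANN-complete. In \emph{Proc.\ LICS}, 2019.
\bibitem{js08} P.~Jan\v car and J.~Srba. Undecidability of bisimilarity by
Defender's forcing. \emph{J.\ ACM} 55(1), 2008.
\bibitem{mayr03} R.~Mayr. Undecidability of weak bisimulation equivalence for
1-counter processes. In \emph{Proc.\ ICALP}, 2003.
\bibitem{mil84} R.~Milner. A complete inference system for a class of regular
behaviours. \emph{J.\ Comput.\ System Sci.} 28, 1984.
\bibitem{sen01} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from complete
formal systems. \emph{Theoret.\ Comput.\ Sci.} 251, 2001.
\bibitem{sen05} G.~S\'enizergues. The bisimulation problem for equational graphs
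of finite out-degree. \emph{SIAM J.\ Comput.} 34, 2005.
\bibitem{svw09} A.~Sokolova, E.~de Vink and H.~Woracek. Coalgebraic weak
bisimulation for action-type systems. \emph{Sci.\ Ann.\ Comput.\ Sci.} 19, 2009.
\bibitem{srba02} J.~Srba. Undecidability of weak bisimilarity for pushdown
processes. In \emph{Proc.\ CONCUR}, 2002.
\bibitem{ss00} E.~Stark and S.~Smolka. A complete axiom system for finite-state
probabilistic processes. In \emph{Proof, Language, and Interaction}. MIT Press,
2000.
\bibitem{sti01} C.~Stirling. Decidability of DPDA equivalence.
\emph{Theoret.\ Comput.\ Sci.} 255, 2001.
\bibitem{tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and
Geometry}. University of California Press, 1951.
\bibitem{yin14} Q.~Yin, Y.~Fu, C.~He, M.~Huang and X.~Tao. Branching bisimilarity
checking for PRS. In \emph{Proc.\ ICALP}, 2014.
\end{thebibliography}
\end{document}
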